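\documentclass{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\cG{\mathcal{G}}
\def\cW{\mathcal{W}}
\def\ep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Immersed spheres and degenerate ellipticity]{Uniqueness of immersed spheres in three-manifolds under degenerate ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 53A10; Secondary 53C42, 35J70}
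\keywords{Immersed spheres, Hopf uniqueness problem, transitive families, saddle surfaces, mappings of finite distortion.}

\begin{abstract}
Let $\cS$ be a transitive family of surfaces in a three-manifold, let $\Sigma$ be an immersed sphere, and let $\sigma$ be the difference between the second fundamental forms of $\Sigma$ and of the tangent element of $\cS$. We prove that $\Sigma\in\cS$ whenever $\Sigma$ is of class $C^1\cap W^{2,2}$ and $|\sigma|^2\leq-\cK\det\sigma$ for some non-negative $\cK\in L^1$. The exponent $1$ is sharp. In the smooth category, assuming only $\det\sigma\leq0$, we prove that $\Sigma$ has contact of infinite order with an element of $\cS$ along a continuum. In particular, uniqueness holds for real analytic surfaces. These results extend the uniqueness theorem of G\'alvez and Mira to degenerate elliptic problems.
\end{abstract}

\maketitle

\section{Introduction}

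By a classical theorem of Hopf \cite{Ho}, a sphere immersed in $\R^3$ with constant mean curvature is round. G\'alvez and Mira \cite{GM1} found a very general form of this principle. They considered a class of smooth surfaces in a three-manifold that is governed by elliptic equations of class $C^{1,\alpha}$ and contains a \emph{transitive family} of candidates, one for each oriented tangent plane. They proved that \emph{every immersed sphere in the class is a candidate}. Their proof studies the difference $\sigma$ between the second fundamental forms of the surface and of its tangent candidate. Unless $\sigma\equiv0$, ellipticity forces its zeros to be isolated, of finite order and of negative index.

When ellipticity degenerates, all that is left of the equation is the \emph{saddle condition} $\det\sigma\leq0$. The zero set of $\sigma$ can then be large, and uniqueness fails even for ovaloids of $\R^3$, by examples of Martinez-Maure \cite{MM} and Panina \cite{Pa}. The known positive results concern space forms, and require uniform ellipticity, convexity or analyticity.

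In this paper we treat the degenerate problem for arbitrary immersed spheres and arbitrary transitive families. Our first theorem gives uniqueness as soon as the ratio of ellipticity is integrable. It applies to surfaces of class $C^1\cap W^{2,2}$, and it is false if $L^1$ is replaced by $L^p$ for any $p<1$. Our second theorem describes how uniqueness can fail for a smooth saddle sphere: the sphere must have contact of infinite order with a candidate along a continuum. If the candidates are parametrized by a three-manifold, the sphere contains either an open piece of a candidate or four disjoint \emph{semicircles} of infinite order contact. Thus, the global uniqueness problem reduces to a local question of unique continuation. In particular, real analytic saddle spheres are candidates, provided the candidates are analytic.

The theorems are stated and compared with earlier work in Section 2, and proved in Sections 3 and 4. Section 5 contains applications to curvature equations.

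\section{The general uniqueness theorems}

\subsection{Statement of the results}

Let $M$ be a smooth oriented three-manifold with an auxiliary Riemannian metric, and let $TU(M)$ be its unit tangent bundle. All surfaces are connected, oriented and immersed, and \emph{smooth} means $C^\infty$. The Legendrian lift of a surface $\Sigma$ with unit normal $N$ is $\cL_\Sigma(q)=(q,N(q))\in TU(M)$.

\begin{definition}
A family $\cS$ of $C^2$ surfaces in $M$ is a \emph{transitive family of class $C^k$}, $1\leq k\leq\infty$, if their Legendrian lifts are the leaves of a $C^k$ foliation of $TU(M)$. Its elements are called \emph{candidates}. A \emph{first integral} is a $C^k$ submersion $P$ from an open subset of $TU(M)$ into $\R^3$ such that $\ker dP$ is tangent to the leaves. We call $\cS$ \emph{simple} if there is a $C^k$ submersion of $TU(M)$ into a three-manifold that is constant on each leaf.
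\end{definition}

The transitive families of \cite[Definition 2.1]{GM1} are at least of class $C^1$, by the Frobenius theorem. A smooth transitive family of spheres is always simple, by Reeb stability. This applies to the translations of an ovaloid of $\R^3$, to the equators of $\S^3$, and to the Zoll families of minimal spheres in \cite{AMN}.

Given a surface $\Sigma$ with second fundamental form $II$, let $II^0(q)$ be the second fundamental form at $q$ of the candidate whose lift passes through $\cL_\Sigma(q)$. Following \cite{GM1}, we put
$$\sigma:=II-II^0.$$
We say that $\Sigma$ is of class $C^1\cap W^{2,2}$ if it is locally the graph of a function of that class. In that case $\sigma$ is defined almost everywhere.

\begin{definition}
A compact surface $\Sigma$ is \emph{saddle} with respect to $\cS$ if $\det\sigma\leq0$. It has \emph{integrable distortion} with respect to $\cS$ if, for some non-negative $\cK\in L^1(\Sigma)$,
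\begin{equation}\label{dist}
|\sigma|^2\leq-\cK\det\sigma\qquad\text{a.e. on }\Sigma.
\end{equation}
\end{definition}

Neither notion depends on the metric, since a change of metric multiplies $\sigma$ by a positive continuous function. Our first main result is:

\begin{theorem}\label{main1}
Let $\cS$ be a transitive family of class $C^1$ in $M$. Then any immersed sphere of class $C^1\cap W^{2,2}$ with integrable distortion with respect to $\cS$ is a candidate.
\end{theorem}

Assume now that $\cS$ and $\Sigma$ are smooth. We call $q\in\Sigma$ a \emph{flat point} if $\sigma$ vanishes to infinite order at $q$. Equivalently, $\Sigma$ has at $q$ a contact of infinite order with its tangent candidate; see Section 3. By a \emph{continuum} we mean a compact connected set with more than one point.

The contact form $\alpha=\la v,dp\ra$ of $TU(M)$ vanishes on the leaves. So, for each first integral $P$ we can write
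\begin{equation}\label{defn}
\alpha=\lambda\,\la n,dP\ra,\qquad \lambda>0,
\end{equation}
for a unique smooth map $n$ with values in $\S^2$. An arc of $\Sigma$ is a \emph{semicircle} if, for some first integral defined along its lift, $P\circ\cL_\Sigma$ is constant on the arc and $n\circ\cL_\Sigma$ maps the arc homeomorphically onto a closed half of a great circle. Such an arc lies on a candidate. The choice of $P$ is irrelevant, because changing it only composes $n$, along the arc, with a projective transformation of $\S^2$. For the round spheres of a given radius in $\R^3$ or $\S^3$ we obtain the usual great semicircles; see Section 5.

\begin{theorem}\label{main2}
Let $\cS$ be a smooth transitive family in $M$, and let $\Sigma$ be a smooth immersed sphere that is saddle with respect to $\cS$. Then:
\begin{enumerate}
\item $\Sigma$ is tangent to some candidate along a continuum of flat points.
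\item If $\cS$ is simple, then $\Sigma$ contains an open piece of a candidate, or four pairwise disjoint semicircles of flat points.
\end{enumerate}
\end{theorem}

The set of flat points is closed. If $\Sigma$ and the candidates are real analytic, it is also open. Hence:

\begin{corollary}\label{analytic}
Let $\cS$ be a smooth transitive family of real analytic surfaces in a real analytic three-manifold. Then any real analytic immersed sphere that is saddle with respect to $\cS$ is a candidate.
\end{corollary}

\subsection{Discussion of the results}

Theorem \ref{main1} contains the uniqueness theorem \cite[Theorem 2.4]{GM1}. Indeed, under the hypotheses of that theorem, it is shown in \cite[Section 3]{GM1} that around each point either $\sigma\equiv0$, or $\sigma=D^2w+o(|x|^{k-2})$ for a non-zero homogeneous harmonic polynomial $w$ of degree $k\geq2$. So \eqref{dist} holds with $\cK$ bounded.

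The closest later results are the following. G\'alvez, Mira and Tassi \cite{GMT1} proved Theorem \ref{main1} when $\Sigma$ is smooth, $\cK$ is bounded and $\cS$ consists of the translations of an ovaloid of $\R^3$. They also pointed out that some of their arguments extend to transitive families. Their method rests on the first non-zero term of a Taylor expansion at each zero of $\sigma$, which is not available here. When $\Sigma$ is also an ovaloid, the problem becomes a linear one for a function on $\S^2$. In that setting it was solved by Han, Nadirashvili and Yuan \cite{HNY} for $W^{2,2}$ functions and bounded $\cK$, and by G\'alvez and Mira \cite{GM2} for $C^2$ functions and $\cK$ locally integrable on a suitable open set. We take from \cite{GM2} the idea of using the Iwaniec--\v Sver\'ak theorem.

Corollary \ref{analytic} was proved by Alexandrov \cite{A} for saddle functions on $\S^2$, by Voss and M\"unzner for the round spheres of a given radius in $\R^3$ (see \cite{Mu}), and by G\'alvez, Mira and Tassi \cite{GMT2} for the equators of $\S^3$.

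The model for Theorem \ref{main2} is the result of \cite{GM2} that the spherical Hessian of a $C^2$ saddle function on $\S^2$ vanishes along four disjoint semicircles. Theorem \ref{main2} does not contain that result, which needs less regularity and has no alternative about open pieces. On the other hand, it covers immersed spheres and nonlinear families, and it gives vanishing to infinite order. To our knowledge, this last conclusion is new even for functions on $\S^2$. We do not know whether either alternative in item (2) can be omitted; compare \cite[Conjecture 1.6.1]{NTV}.

The next example shows that the integrability condition in Theorem \ref{main1} is sharp. It is the example of \cite[Section 3]{GMT2}, with a specific profile.

\begin{example}
Let $\cS$ be the family of equators of $\S^3$. In the central projection of a hemisphere onto $\R^3$, with cylindrical coordinates $(r,\vartheta,z)$, take the two equators given by $z=\pm1$. Remove from them the disks $r<1$. Join the resulting boundaries by a rotational annulus $r=\varrho(z)>0$, with $\varrho''>0$ on $(-1,1)$, given near its boundary by
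$$z=\pm(1-\phi(1-r)),\qquad \phi(t)=\int_0^te^{-(\log s)^2}ds.$$
This gives a smooth immersed sphere that is not an equator. Central projection multiplies $II$ by a positive function. So $\det\sigma<0$ on the open annulus, $\sigma=0$ elsewhere, and near $t=1-r=0$ the best $\cK$ in \eqref{dist} is comparable to $\phi''/\phi'=2|\log t|/t$. Thus $\cK\in L^p$ for every $p<1$. The choice $\phi(t)=t^3$ gives a $C^2$ example with $\cK$ in weak $L^1$.
\end{example}

\section{Proof of the uniqueness theorem for integrable distortion}

We begin with a formula that is used in both proofs. Split the tangent vectors to $TU(M)$ into horizontal and vertical parts. At $(p,v)$, the kernel of $\alpha$ consists of the pairs $(X,Y)$ with $X,Y\perp v$. Let $S^0$ and $T$ be the endomorphisms of $T\Sigma$ associated to $II^0$ and $\sigma$. For $X\in T_q\Sigma$, the vector $\widehat X:=(X,-S^0X)$ is tangent to the leaf through $\cL_\Sigma(q)$, and $d\cL_\Sigma(X)=\widehat X-(0,TX)$. Given a first integral $P$, put
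$$\delta:=P\circ\cL_\Sigma,\qquad B(Y):=-dP(0,Y).$$
Then $B:T_q\Sigma\to\R^3$ is continuous in $q$. It is injective, since no non-zero vertical vector is tangent to a leaf. Moreover,
\begin{equation}\label{basic}
d\delta=B\circ T.
\end{equation}
If $\Sigma$ is of class $C^1\cap W^{2,2}$, then $\delta\in C^0\cap W^{1,2}_{\rm loc}$ and \eqref{basic} holds a.e.

By \eqref{basic}, a connected open set on which $\sigma=0$ a.e. is mapped by $\cL_\Sigma$ into a leaf. In particular, a sphere with $\sigma=0$ a.e. covers a candidate, and the covering is trivial because candidates are orientable. Note also that, for $q$ near $p$, the distance from $\cL_\Sigma(q)$ to the local leaf through $\cL_\Sigma(p)$ is comparable to $|\delta(q)-\delta(p)|$. So, in the smooth case, flat points are exactly the points of infinite order contact.

Let now $\Sigma$ be a compact surface of class $C^1\cap W^{2,2}$ with integrable distortion, and assume that $\sigma$ is non-zero on a set of positive measure. We will show that $\chi(\Sigma)\leq0$. Since $\sigma$ is only measurable, we do not work with its null directions. Instead, we use $\delta$ to build a second differentiable structure on $\Sigma$.

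\medskip
\noindent{\bf Step 1:} \emph{Local factorization.}
Given $p\in\Sigma$, choose a first integral around $\cL_\Sigma(p)$, and a linear map $\ell:\R^3\to\R^2\equiv\C$ such that $\ell B$ is an orientation \emph{reversing} isomorphism near $p$. Put $a:=\ell\circ\delta$. By \eqref{dist} and \eqref{basic}, on a small coordinate disk around $p$ the Jacobian $J_a$ satisfies
$$J_a\geq0,\qquad |Da|^2\leq C\,\cK\,J_a\quad\text{a.e.}$$
Iwaniec and \v Sver\'ak \cite{IS} proved that a planar $W^{1,2}$ map satisfying these inequalities with $\cK\in L^1$ is a homeomorphism followed by a holomorphic function. Thus $a$ is either constant on the disk, or constant on no open subset of it.

It follows that the set of points around which $\sigma=0$ a.e. is open and closed, hence empty. So, around each $p$ there are a topological chart $w$ and an integer $m(p)\geq1$ such that
\begin{equation}\label{power}
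a-a(p)=w^{m(p)}.
\end{equation}

\medskip
\noindent{\bf Step 2:} \emph{If $a$ is injective on a disk $D$, then it preserves orientation, and $\delta\circ a^{-1}$ is of class $C^1$, with differential $\mu:=B(\ell B)^{-1}$.}

The degree formula extends to continuous $W^{1,2}$ maps by mollification. For continuous $\varphi$ with compact support in $a(D)$ it gives
\begin{equation}\label{change}
\int_D\varphi(a)\,J_a=\pm\int_{a(D)}\varphi,
\end{equation}
according to whether $a$ preserves or reverses orientation. As $J_a\geq0$, the sign is $+$.

By \eqref{basic}, $d\delta=\mu_1\,da_1+\mu_2\,da_2$, where the columns $\mu_1,\mu_2$ of $\mu$ are continuous. For $\varphi\in C_c^\infty(a(D))$, the map $\varphi(a)\delta$ lies in $W^{1,2}$ and has compact support. Hence
$$0=\int_Dd(\varphi(a)\delta)\wedge da_2=\int_D\big((\partial_1\varphi)(a)\,\delta+\varphi(a)\,\mu_1\big)J_a.$$
By \eqref{change}, this says that $\partial_1(\delta\circ a^{-1})=\mu_1\circ a^{-1}$ as distributions. The same argument applies to $\partial_2$. Since these derivatives are continuous, the claim follows.

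\medskip
\noindent{\bf Step 3:} \emph{The second structure.}
Let $P',\ell',B',a'$ correspond to another choice in Step 1. Locally $P'=\Psi\circ P$ for a $C^1$ diffeomorphism $\Psi$, and so $B'=d\Psi\circ B$. By Step 2, wherever $a$ is locally injective, $a'\circ a^{-1}$ is of class $C^1$ and
\begin{equation}\label{trans}
d(a'\circ a^{-1})=(\ell'B')(\ell B)^{-1}.
\end{equation}
This has positive determinant, so $a'$ is locally injective there too. Thus the set $\mathcal B=\{p:m(p)\geq2\}$ does not depend on the choices. It is finite, by \eqref{power}.

Take as charts the injective restrictions of the maps $a$, together with one chart $w$ as in \eqref{power} around each point of $\mathcal B$, the latter having disjoint domains. They form an oriented $C^1$ atlas on the topological surface $\Sigma$. Call $\Sigma^*$ the resulting $C^1$ surface.

Let $X$ be a continuous vector field on $\Sigma$ with finitely many zeros, none of them in $\mathcal B$. By \eqref{trans}, the expressions $\ell BX$ in the charts $a$ define a continuous vector field $X^*$ on $\Sigma^*\setminus\mathcal B$. At a zero of $X$ the indices of $X$ and $X^*$ are opposite, since $a$ preserves orientation and $\ell B$ reverses it. Around $p\in\mathcal B$, in the chart $w$, we have $X^*=(mw^{m-1})^{-1}\ell BX$, with $m=m(p)$. As $\ell BX$ is continuous and non-zero at $p$, the index of $X^*$ at $p$ is $1-m(p)$. The Poincar\'e--Hopf theorem on $\Sigma$ and on $\Sigma^*$ now gives
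$$\chi(\Sigma)=\chi(\Sigma^*)=-\chi(\Sigma)-\sum_{p\in\mathcal B}(m(p)-1).$$
Hence $\chi(\Sigma)\leq0$. This proves Theorem \ref{main1}.

\section{Proof of the theorem on saddle spheres}

Let $\cS$ and $\Sigma$ be as in Theorem \ref{main2}, and let $Z:=\{\sigma=0\}$. If $Z$ has interior points, then $\Sigma$ contains an open piece of a candidate and the theorem holds. So, \emph{we assume from now on that $Z$ has empty interior}.

We will use two standard facts. First, a continuum contains arbitrarily small continua through each of its points. Second, by Sard's theorem, a smooth function is constant on any connected set of critical points.

Call $p\in Z$ \emph{regular} if $\sigma=t^m\wt\sigma$ around $p$, where $m\geq1$, $t$ is a smooth function with $dt\neq0$, and $\wt\sigma$ is smooth and nowhere zero. The set $R$ of regular zeros is a one-dimensional submanifold, open in $Z$. Thus $Z^*:=Z\setminus R$ is compact, and it contains all flat points.

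\begin{lemma}\label{flat}
Every continuum $K\subset Z^*$ consists of flat points.
\end{lemma}

\begin{proof}
Otherwise, let $m<\infty$ be the least order of vanishing of $\sigma$ on $K$, attained at $p$. Some derivative $t$ of order $m-1$ of a coefficient of $\sigma$ satisfies $dt(p)\neq0$, and $t=0$ on $K$. So a small subcontinuum of $K$ through $p$ is an arc of the regular curve $t=0$, along which $\sigma$ vanishes to order exactly $m$. The interior points of this arc are regular zeros, a contradiction.
\end{proof}

Put $\wt\sigma=\sigma$ away from $Z$, and let $\wt T$ be the endomorphism associated to $\wt\sigma$. It is defined around each point of $\Sigma\setminus Z^*$ up to a non-vanishing factor, and it satisfies $\wt T\neq0$ and $\det\wt T\leq0$.

Any endomorphism $L$ of an oriented Euclidean plane is the sum of a complex linear part $L^+$ and an antilinear part $L^-$, and $\det L=\|L^+\|^2-\|L^-\|^2$ in operator norm. So $L^-\neq0$ whenever $L\neq0$ and $\det L\leq0$. Therefore, $\wt T^-$ spans over $\Sigma\setminus Z^*$ a real line subbundle of the bundle of antilinear endomorphisms of $T\Sigma$. This last bundle is isomorphic to $T\Sigma\otimes_\C T\Sigma$, and has Euler number $2\chi(\Sigma)=4$.

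Let $Z_0$ be an open and closed subset of $Z^*$. Take a compact neighborhood $\Delta\neq\Sigma$ of $Z_0$ with smooth boundary and $\Delta\cap Z^*=Z_0$, and a nowhere zero vector field $X$ on $\Delta$. We define $i(Z_0)\in\frac12\mathbb Z$ as the total index in $\Delta$ of the line field spanned by $\wt T^-X$, computed along $\partial\Delta$. This is the index of the above subbundle in the trivialization given by $X$. So it does not depend on $\Delta$ or $X$, it is additive, and
\begin{equation}\label{four}
i(Z^*)=4.
\end{equation}
In the analytic setting, the extension of line fields across curves of zeros was used in \cite{GMT2}. Our main task is to prove:

\begin{proposition}\label{key}
Let $Z_0$ be open and closed in $Z^*$, and assume that $\cL_\Sigma(Z_0)$ lies in the domain of a first integral $P$. Then $Z_0$ contains at least $i(Z_0)$ pairwise disjoint semicircles of flat points.
\end{proposition}

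Let us first deduce Theorem \ref{main2}. Suppose that $\cS$ is simple, with submersion $\Pi:TU(M)\to M^*$. The differential of $\Pi\circ\cL_\Sigma$ vanishes on $Z^*$. By Sard's theorem, applied to coordinate functions of $M^*$, the compact set $\Pi(\cL_\Sigma(Z^*))$ is totally disconnected. So it is a finite disjoint union of compact sets, each contained in a chart. Their preimages divide $Z^*$ into sets to which Proposition \ref{key} applies, and item (2) follows from \eqref{four}.

Let now $\cS$ be arbitrary. If $Z^*$ were totally disconnected, we could divide it into finitely many small open and closed subsets. Proposition \ref{key} and \eqref{four} would then give an arc in $Z^*$, which is absurd. So $Z^*$ contains a continuum, which we may take as small as we wish. It consists of flat points by Lemma \ref{flat}, and its lift lies in one leaf because $\delta$ is constant on it. This proves item (1).

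\begin{proof}[Proof of Proposition \ref{key}]
We work in an open neighborhood $U$ of $Z_0$ with $U\cap Z^*=Z_0$, which we shrink when needed.

\medskip
\noindent{\bf Step 1:} \emph{Reduction to a linear problem.}
This step is based on the classical normal form of Legendrian fibrations; see \cite{AG}. Let $n$ be as in \eqref{defn}, and put $\nu:=n\circ\cL_\Sigma$. Since $\alpha$ vanishes on vertical vectors, $B$ takes values in $\nu^\perp$. In particular,
\begin{equation}\label{leg}
\la\nu,d\delta\ra=0.
\end{equation}
We have $d\alpha((X,Y),(X',Y'))=\la Y,X'\ra-\la Y',X\ra$. By \eqref{defn}, we also have $d\alpha=\lambda\sum dn_j\wedge dP_j$ on $\ker\alpha$. Evaluating both expressions on $\widehat X$ and $(0,Y)$ gives
$$\lambda\,\la dn(\widehat X),BY\ra=\la X,Y\ra.$$
At points of $Z_0$ we have $dn(\widehat X)=d\nu(X)$. So we may assume that $\nu:U\to\S^2$ is a local diffeomorphism. Let $g$ be the pullback by $\nu$ of the round metric, and put
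$$G:=d\nu^{-1}\circ B,\qquad A:=d\nu^{-1}\circ d\delta=GT,\qquad \wt A:=G\wt T.$$
Differentiating \eqref{leg}, we see that $A$ and $\wt A$ are self-adjoint for $g$. On $Z_0$ we have $\lambda\,g(X,GY)=\la X,Y\ra$, so $G$ has positive eigenvalues there. Thus we may assume that $(1-s){\rm Id}+sG$ has positive determinant on $U$ for all $s\in[0,1]$. Then $\wt A\neq0$ and $\det\wt A\leq0$. Deforming first the endomorphism and then the metric, we see that $i(Z_0)$ can be computed with $\wt A$ and $g$ in place of $\wt T$ and the induced metric.

Around $p\in R$ we have $d\delta=t^m\,d\nu\circ\wt A$. So, for some smooth map $W$,
\begin{equation}\label{reg}
\delta-\delta(p)=t^{m+1}W,\qquad d\nu\circ\wt A=(m+1)W\,dt+t\,dW.
\end{equation}
Hence $W(p)\neq0$, and along $R$ the kernel of $\wt A$ is the tangent line to $R$.

\medskip
\noindent{\bf Step 2:} \emph{Choice of a height function.}
As in Alexandrov's approach \cite{A} to the convex case, we study the linear functions of $\delta$. The compact set $\nu(Z_0)$ is nowhere dense. After shrinking $U$, there is a non-empty open set of vectors $\xi\in\S^2$ with $\pm\xi\notin\nu(U)$. For such $\xi$, put
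$$u:=\la\delta,\xi\ra,\qquad X:=d\nu^{-1}(\xi-\la\xi,\nu\ra\nu).$$
Then $X$ has no zeros, and the $g$-gradient of $u$ is $AX$. The non-trivial integral arcs of $X$ will be called \emph{vertical segments}. They are geodesics of $g$, and $\nu$ maps them into great circles through $\xi$. We claim that almost every such $\xi$ satisfies:
\begin{enumerate}
\item[(a)] If $p,q$ are critical points of $u$ and $u(p)=u(q)$, then $\delta(p)=\delta(q)$.
\item[(b)] No vertical segment in $U\setminus Z_0$ is mapped by $\delta$ to a point of $\delta(Z_0)$.
\end{enumerate}

For (a), note that $0$ is a regular value of $\la\delta(p)-\delta(q),\xi\ra$ as a function on $\{(p,q):\delta(p)\neq\delta(q)\}\times\S^2$. By parametric transversality, it is still a regular value when we fix almost any $\xi$. This is (a).

For (b), consider the geodesic arcs in $U\setminus Z_0$ that $\delta$ maps to a point of $\delta(Z_0)$. It suffices to show that their great circles cover a null set of $\S^2$. The arcs contained in $R$ give only countably many great circles, because $R$ is a second countable one-manifold. Any other arc meets $\{d\delta\neq0\}$. This open set is covered by countably many charts $(\delta_j,\tau)$, where $\delta_j$ is a component of $\delta$. In one of these charts, the arc contains a piece of a coordinate line $\delta_j=c$, and hence a point $(c,\tau)$ with $\tau$ rational. Here $c$ is a critical value of $\delta_j$, so it lies in a null set. For fixed $\tau$, the great circle determined by $\partial_\tau$ at $(c,\tau)$ depends smoothly on $c$. So these great circles cover a null set, as claimed.

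We fix $\xi$ satisfying (a) and (b). Let $E:=Z_0\cup\{\wt AX=0\}$. This set is closed in $U$, and the critical set of $u$ is $E\cup(R\cap U)$.

We claim that \emph{any continuum $K\subset E$ that meets $Z_0$ is contained in $Z_0$}. Indeed, $u$ is constant on $K$, so by (a) $\delta(K)$ is a point of $\delta(Z_0)$. Suppose that $p\in K\setminus Z_0$. Near $p$, the fiber of $\delta$ through $p$ lies in a regular curve: this follows from \eqref{reg} if $p\in R$, and from $d\delta(p)\neq0$ otherwise. A small subcontinuum of $K$ through $p$ is then an arc of this curve. In both cases the arc is tangent to $\ker\wt A$, which is spanned by $X$ at points of $E\setminus Z_0$. This contradicts (b).

Take a compact neighborhood $\Delta_0\subset U$ of $Z_0$. By the claim, no component of the compact set $E\cap\Delta_0$ meets both $Z_0$ and $\partial\Delta_0$. So some open and closed subset of $E\cap\Delta_0$ contains $Z_0$ and misses $\partial\Delta_0$. Hence $Z_0$ has a compact neighborhood $\Delta\subset{\rm int}\,\Delta_0$ with smooth boundary such that $\partial\Delta\cap E=\emptyset$.

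\medskip
\noindent{\bf Step 3:} \emph{Localization of the index.}
Let $\cG$ be the foliation of $U\setminus E$ that is $g$-orthogonal to $\wt AX$. The function $u$ is constant on its leaves, and $R\setminus E$ is tangent to it by \eqref{reg}. Since $\|\wt A^+\|\leq\|\wt A^-\|$, the vector $s\wt A^+X+\wt A^-X$ is non-zero for $0\leq s<1$. On $\partial\Delta$ it is also non-zero for $s=1$. So $i(Z_0)$ is the total index of $\cG$ in $\Delta$.

The critical values of $u$ in $\Delta_0$ form a compact null set $\mathcal C$. After a small perturbation, $\partial\Delta$ is transverse to $R$ and has finitely many tangencies with $\cG$, none of them at a level in $\mathcal C$. Choose a finite set $\mathcal T\subset\R\setminus\mathcal C$ that contains the levels of these tangencies, and also a value taken by $u$ on each of the finitely many components of $\partial\Delta\setminus R$. Cover $\mathcal C$ by the interiors of finitely many disjoint compact intervals that miss $\mathcal T$.

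Let $D$ be a component of $\Delta\cap u^{-1}(J)$, where $J$ is one of these intervals. These sets $D$ are finitely many disjoint compact surfaces with convex corners, and their interiors cover $E\cap\Delta$. The boundary of $D$ consists of regular level curves of $u$, at the endpoints of $J$, and of arcs of $\partial\Delta$ transverse to $\cG$. We call these arcs the \emph{sides} of $D$. By the choice of $\mathcal T$, no component of $\partial\Delta$ lies in $D$, and each side meets $R$ at most once.

If $D$ has $s$ sides, the Poincar\'e--Hopf formula shows that the total index of $\cG$ in $D$ is $\chi(D)-s/2$. This number is at most $1$, and it is positive only if $D$ is a disk with $s\leq1$. So there are at least $i(Z_0)$ such disks. It remains to find a semicircle of flat points in each of them.

\medskip
\noindent{\bf Step 4:} \emph{A convexity formula.}
Fix a disk $D$ with $s\leq1$. On the part of $\partial D$ that is not a side, $u$ equals an endpoint of $J$. Changing $\delta$ to $-\delta$ if necessary, we assume that it is the upper one. If there is a side, the restriction of $u$ to it has exactly one critical point $e$, which lies in $R$ and is a minimum. Thus the minimum of $u$ on $D$ is attained only at interior points and possibly at $e$. All these minimum points are critical points of $u$. By (a), after a translation of $\R^3$, we have $\delta=0$ at all of them.

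We say that we are in the \emph{boundary case} if there is a side and $u(e)=0$. Then, by \eqref{reg} and since $e\notin E$, the curve $R$ is transverse to $X$ at $e$, and near $e$
\begin{equation}\label{exit}
c\,|t|^{m+1}\leq u\leq C\,|t|^{m+1},\qquad c>0.
\end{equation}
Let $\Omega$ be the interior of $D$, together with a small neighborhood of $e$ in the boundary case. Put $K:=\{q\in\Omega:u(q)=0\}$. Then $u\geq0$ on $\Omega$, $\delta=0$ on $K$, and $K\cap D$ is compact. The set $K\setminus D$ is empty except in the boundary case, where we may take it to be a short arc of $R$ issuing from $e$.

Choose axes so that $\xi=(0,0,1)$. As $D$ is a disk, there are real functions $\theta,y$ on $\Omega$ such that $\nu$ is a positive multiple of $\omega:=(\cos\theta,\sin\theta,y)$. They are local coordinates, and $\partial_y$ is a positive multiple of $X$. Put $f:=\la\delta,\omega\ra$. By \eqref{leg}, $df=\la\delta,d\omega\ra$. Therefore
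$$f_y=u\geq0\ \text{ on }\Omega,\qquad f=|df|=0\ \text{ on }K.$$
The symmetric form $\la d\delta,d\omega\ra$ is a positive multiple of $g(A\,\cdot,\cdot)$. Its matrix is
$$\begin{pmatrix}r&u_\theta\\u_\theta&u_y\end{pmatrix},\qquad r:=f_{\theta\theta}+f-yu.$$
Hence $ru_y\leq u_\theta^2$. Note also that $u_{\theta\theta}=r_y+yu_y$.

Consider a coordinate strip $\{a\leq\theta\leq b,\ \gamma_1(\theta)\leq y\leq\gamma_2(\theta)\}$ in $\Omega$, with $\gamma_1,\gamma_2$ continuous and $u>0$ on their graphs. For small $\ep>0$ put
$$\Phi(s):=\max\{1-s/\ep,0\}^3,\qquad V_\ep(\theta):=\int_{\gamma_1(\theta)}^{\gamma_2(\theta)}\Phi(u)\,dy.$$
The integrand vanishes near both graphs. So we may differentiate and integrate by parts, obtaining
$$V_\ep''=\int\big(\Phi''(u)u_\theta^2+\Phi'(u)(r_y+yu_y)\big)dy=\int\Phi''(u)(u_\theta^2-ru_y)\,dy-V_\ep.$$
Thus
\begin{equation}\label{convex}
V_\ep''+V_\ep\geq0.
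\end{equation}
A uniformly bounded family of solutions of \eqref{convex} is uniformly semiconvex, and hence equicontinuous on compact subsets of $(a,b)$.

\medskip
\noindent{\bf Step 5:} \emph{$K$ contains no vertical segment.}
Otherwise, take a maximal one, at $\theta=\theta_0$. It is compact and lies in the interior of $D$, because in the boundary case $K$ is a curve transverse to $X$ near $e$. By maximality, the segment lies in the interior of a coordinate rectangle with $u>0$ on its top and bottom.

Since $f$ is non-decreasing in $y$ and vanishes on $K$, the set $K$ meets each vertical line of the rectangle in a compact interval $I_\theta$, possibly empty. Its length is $\lim_{\ep\to0}V_\ep(\theta)$, which is continuous at $\theta_0$ by equicontinuity. Also, $I_\theta$ can accumulate only on $I_{\theta_0}$ as $\theta\to\theta_0$. So $I_\theta$ contains the middle third of $I_{\theta_0}$ for all $\theta$ near $\theta_0$. Then $\delta=0$ on an open set, which is impossible because $Z$ has empty interior.

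\medskip
\noindent{\bf Step 6:} \emph{Construction of an arc $\beta\subset K$.}
By Step 5, $f$ is strictly increasing along vertical segments of $\Omega$. So $\{f=0\}$ is locally a continuous graph over the $\theta$-axis. On each of its components $\theta$ is a local homeomorphism into $\R$, and hence injective. Let $\Gamma$ be a component that meets $K$; in the boundary case, take the one containing $e$. It is a graph $y=\gamma(\theta)$ over an open interval, and $\Gamma\cap K\cap D$ is compact. We choose $a<b'<b$ in this interval as follows.
\begin{itemize}
\item If we are not in the boundary case, we require that $\Gamma\cap K$ lie over $(a,b')$.
\item In the boundary case we may assume, after a reflection, that $\theta>\theta(e)$ on $K\setminus D$. We take $a<\min_{\Gamma\cap K}\theta$, $b'=\theta(e)$, and $b$ slightly larger than $b'$.
\end{itemize}

Define $V_\ep$ on a thin strip $\{a\leq\theta\leq b,\ |y-\gamma(\theta)|\leq\rho\}$. In this strip $f\neq0$ away from $\Gamma$, and so $u>0$ away from $\Gamma$. Let $M_\ep>0$ be the maximum of $V_\ep$ on $[a,b']$. The functions $V_\ep/M_\ep$ vanish on a fixed neighborhood of $a$ for small $\ep$, and they are uniformly bounded on $[a,b]$. Indeed, in the boundary case $V_\ep$ is uniformly comparable to $\ep^{1/(m+1)}$ on $[b',b]$, by \eqref{exit}; otherwise $V_\ep=0$ on $[b',b]$ for small $\ep$.

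So, along some sequence $\ep\to0$, the functions $V_\ep/M_\ep$ converge uniformly on $[a,b']$ to a continuous function $V\geq0$ with $V(a)=0$ and $\max V=1$. Let $I$ be a component of $\{V>0\}$, and let $\beta$ be the arc of $\Gamma$ over $\overline I$. Note that $V$ vanishes at the left endpoint of $I$. Also, $\beta\subset K\cap D$, because $V(\theta)=0$ whenever $(\theta,\gamma(\theta))\notin K$.

\medskip
\noindent{\bf Step 7:} \emph{$\beta$ is a geodesic.}
We adapt the convex hull argument of \cite[Lemma 4.1]{GMT2}. Take an interior point of $\beta$, where we may assume that $\theta=0$. Around it, put $x=\tan\theta$, $z=y/\cos\theta$ and $h=f/\cos\theta$. In the coordinates $(x,z)$ geodesics are straight lines. Since $h=\la\delta,(1,x,z)\ra$, its Hessian is a positive multiple of $g(A\,\cdot,\cdot)$, and so $\det D^2h\leq0$. Consequently, on any compact domain, $h$ minus an affine function attains its minimum on the boundary. In a small rectangle, $\beta$ is a continuous graph $z=\zeta(x)$. We have $h=|dh|=0$ on it, $h>0$ above it and $h<0$ below it.

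Suppose that $\zeta$ is not convex. Then there are an interval $[x_1,x_2]$ and an affine function $l\geq\zeta$ on it, with equality at some point $x_0$ but not at $x_1$ or $x_2$. Taking $x_1,x_2$ close to the first and last contact points, we can assume that a thin parallelogram $\{x_1\leq x\leq x_2,\ 0\leq z-l(x)\leq\rho'\}$ lies in the rectangle. Now $h\geq0$ on its lower side, and $h>0$ on the other three closed sides. So, for some $\kappa>0$, the inequality $h\geq\kappa(z-l(x))$ holds on its boundary, and hence on the whole parallelogram. This contradicts $h=h_z=0$ at $(x_0,\zeta(x_0))$.

Thus $\zeta$ is convex. The same argument applied to $-h(x,-z)$ shows that it is concave. Hence $\beta$ is a geodesic, that is, $\gamma=c_1\cos\theta+c_2\sin\theta$ on $\overline I$.

\medskip
\noindent{\bf Step 8:} \emph{$\beta$ consists of flat points and contains a semicircle.}
Suppose that $\partial_y^ku$ is not identically zero on $\beta$ for some $k\geq1$, and take the least such $k$. Then $u\leq C|y-\gamma(\theta)|^k$ on the part of the strip over $\overline I$. Also, for some $\theta_1\in I$ we have $u(\theta_1,y)\geq c|y-\gamma(\theta_1)|^k$ with $c>0$. Therefore
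$$V_\ep(\theta)\geq c'\ep^{1/k}\geq c''\,V_\ep(\theta_1)\qquad\text{for all }\theta\in\overline I,$$
with $c',c''>0$ independent of the small number $\ep$. So $V\geq c''V(\theta_1)>0$ on $\overline I$, which is false at the left endpoint.

Hence $f$ vanishes to infinite order along $\beta$. Since $\delta$ is a linear combination of $f,f_\theta,f_y$ with smooth coefficients, so does $\delta$. By \eqref{basic}, all points of $\beta$ are flat. In particular, $\beta\subset Z_0$.

It follows that $b'\notin I$: in the boundary case because $e$ is not flat, and otherwise because $V(b')=0$. So $V$ vanishes at both endpoints of $I$. Suppose that $I$ has length less than $\pi$, and let $\theta_*$ be its midpoint. By \eqref{convex}, on $\overline I$ the quotient $V/\cos(\theta-\theta_*)$ is a convex function of $\tan(\theta-\theta_*)$. Then $V\leq0$ on $I$, a contradiction.

So $\overline I$ contains a closed interval of length $\pi$. By Step 7, $\nu$ maps the part of $\beta$ over this interval homeomorphically onto a closed half of a great circle. Since $\delta$ is constant on $\beta$, this is a semicircle of flat points contained in $D$. This proves Proposition \ref{key}, and with it Theorem \ref{main2}.
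\end{proof}

\section{Geometric applications}

For each $(p,v)\in TU(M)$, let $F(p,v,\cdot)$ be a real function on the symmetric bilinear forms of $v^\perp$. No regularity with respect to $(p,v)$ is assumed.

\begin{corollary}\label{pde}
Let $\cS$ be a transitive family of class $C^1$ of solutions of $F(q,N,II)=0$. Let $\Sigma$ be an immersed sphere of class $C^1\cap W^{2,2}$ that solves this equation a.e. Write $F_q=F(q,N(q),\cdot)$ for $q\in\Sigma$.
\begin{enumerate}
\item Assume that, for a.e. $q\in\Sigma$,
$$\Lambda_1(q)\tr Y\leq F_q(Q+Y)-F_q(Q)\leq\Lambda_2(q)\tr Y$$
whenever $Y\geq0$ and $|Q|,|Y|\leq|II(q)|+|II^0(q)|$, where $0<\Lambda_1\leq\Lambda_2$ and $\Lambda_2/\Lambda_1\in L^1(\Sigma)$. Then $\Sigma\in\cS$.
\item Assume only that $F_q(Q+Y)>F_q(Q)$ whenever $Y$ is positive definite. Then $\Sigma$ is saddle. So Theorem \ref{main2} applies if $\cS$ and $\Sigma$ are smooth, and $\Sigma\in\cS$ if, in addition, $\Sigma$ and the candidates are real analytic.
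\end{enumerate}
\end{corollary}

\begin{proof}
In (2), the equality $F_q(II)=F_q(II^0)$ prevents $\sigma$ from being definite. For (1), let $\sigma_+,\sigma_-\geq0$ be the positive and negative parts of $\sigma$. Evaluating $F_q$ at $II+\sigma_-=II^0+\sigma_+$ gives $\Lambda_1\tr\sigma_\pm\leq\Lambda_2\tr\sigma_\mp$. So either $\sigma(q)=0$, or its eigenvalues have opposite signs and the ratio of their absolute values is at most $\Lambda_2/\Lambda_1$. Thus \eqref{dist} holds with $\cK=2\Lambda_2/\Lambda_1$.
\end{proof}

The next result should be compared with \cite[Corollary 4.1]{GM1}, where the surfaces are smooth and $\cW$ is symmetric, elliptic and of class $C^{1,\alpha}$ in the principal curvatures $\kappa_1\geq\kappa_2$.

\begin{corollary}
Let $M$ be a three-dimensional Lie group with a left invariant metric. Let $\Sigma_1,\Sigma_2$ be immersed spheres in $M$ that satisfy $\cW(\kappa_1,\kappa_2,\eta)=0$, where $\eta$ is the left invariant Gauss map. Assume that $\Sigma_1$ is smooth and that its Gauss map is a diffeomorphism. Then $\Sigma_2$ is a left translation of $\Sigma_1$ in each of the following cases:
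\begin{enumerate}
\item $\Sigma_2$ is of class $C^{1,1}$, and $\cW_{\kappa_1},\cW_{\kappa_2}$ are positive and continuous on $\R^2\times\S^2$.
\item $\Sigma_1,\Sigma_2$ are real analytic, and $\cW(x',y',\eta)>\cW(x,y,\eta)$ whenever $x'>x$ and $y'>y$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $(x,q)\mapsto x\cdot\cL_{\Sigma_1}(q)$ is a diffeomorphism from $M\times\Sigma_1$ onto $TU(M)$. So the left translations of $\Sigma_1$ form a smooth transitive family of solutions. Adding $Y\geq0$ to a symmetric form increases its ordered eigenvalues by non-negative amounts with sum $\tr Y$, and both amounts are positive if $Y$ is definite. Hence Corollary \ref{pde} applies, with $\Lambda_2/\Lambda_1$ bounded in case (1).
\end{proof}

Our last corollary extends the main theorems of \cite{GMT1} and \cite{GMT2} in their own settings.

\begin{corollary}
Let $\Sigma$ be an immersed sphere in $\R^3$ or $\S^3$, and let $c$ be a constant, with $c>0$ in the case of $\R^3$.
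\begin{enumerate}
\item If $\Sigma$ is of class $C^1\cap W^{2,2}$ and, for some non-negative $\cK\in L^1(\Sigma)$,
$$(\kappa_1-c)^2+(\kappa_2-c)^2\leq-\cK\,(\kappa_1-c)(\kappa_2-c)\quad\text{a.e.},$$
then $\Sigma$ is a round sphere.
\item If $\Sigma$ is smooth and $(\kappa_1-c)(\kappa_2-c)\leq0$, then $\Sigma$ contains an open piece of a round sphere of principal curvatures $c$, or it has contact of infinite order with such spheres along four disjoint arcs of $\Sigma$, each of them a great semicircle of the corresponding sphere.
\end{enumerate}
\end{corollary}

\begin{proof}
The round spheres with principal curvatures $c$ form a smooth transitive family, for which $\sigma$ has eigenvalues $\kappa_i-c$. The family is simple, since its lifts are the fibers of $P(p,v)=cp+v$, where we view $\S^3\subset\R^4$. In $\R^3$ we have $\la v,dP\ra=c\,\alpha$, and in $\S^3$ we have $\la cv-p,dP\ra=(1+c^2)\alpha$. Along each candidate, $v=P-cp$ and $cv-p=cP-(1+c^2)p$ depend on $p$ by a similarity, in the respective cases. So the semicircles of Section 2 are the usual ones, and the result follows from Theorems \ref{main1} and \ref{main2}.
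\end{proof}

\begin{thebibliography}{GMT2}

\bibitem[A]{A} A.D. Alexandrov, Sur les th\'eor\`emes d'unicit\'e pour les surfaces ferm\'ees, \emph{C. R. (Doklady) Acad. Sci. URSS} {\bf 22} (1939), 99--102.

\bibitem[AMN]{AMN} L. Ambrozio, F.C. Marques, A. Neves, Riemannian metrics on the sphere with Zoll families of minimal hypersurfaces, arXiv:2112.01448.

\bibitem[AG]{AG} V.I. Arnold, A.B. Givental, Symplectic geometry, in \emph{Dynamical Systems IV}, Encyclopaedia Math. Sci. {\bf 4}, Springer, 1990.

\bibitem[GM1]{GM1} J.A. G\'alvez, P. Mira, Uniqueness of immersed spheres in three-manifolds, \emph{J. Differential Geom.} {\bf 116} (2020), 459--480; arXiv:1603.07153.

\bibitem[GM2]{GM2} J.A. G\'alvez, P. Mira, Linearity of homogeneous solutions to degenerate elliptic equations in dimension three, \emph{J. Eur. Math. Soc.} {\bf 28} (2026), 2449--2472.

\bibitem[GMT1]{GMT1} J.A. G\'alvez, P. Mira, M.P. Tassi, A quasiconformal Hopf soap bubble theorem, \emph{Calc. Var. Partial Differential Equations} {\bf 61} (2022); arXiv:2103.12665.

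\bibitem[GMT2]{GMT2} J.A. G\'alvez, P. Mira, M.P. Tassi, Analytic saddle spheres in $\S^3$ are equatorial, \emph{Math. Ann.} {\bf 389} (2024); arXiv:2303.17445.

\bibitem[HNY]{HNY} Q. Han, N. Nadirashvili, Y. Yuan, Linearity of homogeneous order-one solutions to elliptic equations in dimension three, \emph{Comm. Pure Appl. Math.} {\bf 56} (2003), 425--432.

\bibitem[Ho]{Ho} H. Hopf, \emph{Differential Geometry in the Large}, Lecture Notes in Math. {\bf 1000}, Springer, 1983.

\bibitem[IS]{IS} T. Iwaniec, V. \v Sver\'ak, On mappings with integrable dilatation, \emph{Proc. Amer. Math. Soc.} {\bf 118} (1993), 181--188.

\bibitem[MM]{MM} Y. Martinez-Maure, Contre-exemple \`a une caract\'erisation conjectur\'ee de la sph\`ere, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 332} (2001), 41--44.

\bibitem[Mu]{Mu} H.F. M\"unzner, \"Uber Fl\"achen mit einer Weingartenschen Ungleichung, \emph{Math. Z.} {\bf 97} (1967), 123--139.

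\bibitem[NTV]{NTV} N. Nadirashvili, V. Tkachev, S. Vl\u adu\c t, \emph{Nonlinear Elliptic Equations and Nonassociative Algebras}, Math. Surveys Monogr. {\bf 200}, Amer. Math. Soc., 2014.

\bibitem[Pa]{Pa} G. Panina, New counterexamples to A.D. Alexandrov's hypothesis, \emph{Adv. Geom.} {\bf 5} (2005), 301--317.

\end{thebibliography}

\end{document}
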